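\documentclass[aps,amsfonts,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\self}{\text{self}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Self force on a scalar charge in Kerr spacetime: direct regularization of the spheroidal-harmonic modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Models of extreme-mass-ratio inspirals need the self-force on strong-field orbits in Kerr spacetime. Frequency-domain calculations produce spheroidal-harmonic modes of this force, but regularize them only after re-expanding in spherical harmonics. I show that for a scalar charge the re-expansion can be omitted. For circular geodesics of any radius and inclination about any subextremal black hole, I derive a mode-sum formula that acts directly on the spheroidal modes of all four components. The regularization parameters are the Euler--Lagrange derivatives of one explicit function, and the regularized modes fall off in even inverse powers of $\ell+1/2$. For orbits that are both eccentric and inclined I derive a smoothly weighted version, valid away from the radial turning points. I check the formulae analytically in two limits and show that, in contrast with the spherical-harmonic scheme, a one-sided radial derivative leaves a finite offset.
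\end{abstract}

\maketitle

\section{Introduction}

Space-based gravitational-wave detectors will follow compact objects through many thousands of orbits about massive black holes. To model the phase of these inspirals one needs the self-force along inclined, eccentric orbits in the strong field of a Kerr black hole. The field of a point particle diverges on its worldline, so every such calculation involves a regularization. The most widely used is the mode-sum scheme of Barack and Ori \cite{BO00,BO02,BO03}, and new techniques are usually developed first for a particle carrying a scalar charge.

The scalar-field self-force (SSF) in Kerr spacetime was computed for equatorial orbits by Warburton and Barack \cite{WB}, for inclined circular orbits by Warburton \cite{W14}, and for generic bound orbits by Nasipak, Osburn and Evans \cite{NOE}. Heffernan has supplied higher-order regularization parameters for generic orbits \cite{Heffernan}. The gravitational self-force on generic orbits has been computed in a radiation gauge \cite{vdM} and, very recently, in the Lorenz gauge \cite{CDW}.

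These calculations share an awkward step. The field equations separate in \emph{spheroidal} harmonics, whereas the mode-sum scheme is formulated in \emph{spherical} harmonics. Every mode must therefore be re-expanded. The re-expansion couples neighboring multipoles, so that the highest computed multipoles cannot be fully used, and the $\theta$-component needs a further expansion of its own. Warburton raised the possibility of regularizing the spheroidal modes directly \cite{W14}. The obstacle is that spheroidal harmonics depend on frequency, which makes a spheroidal multipole nonlocal in time \cite{BOS}. The most recent generic-orbit calculation still re-expands \cite{CDW}. Effective-source methods avoid the step by giving up separability \cite{Vu}.

The closest earlier work is that of Kavanagh, Ottewill and Wardell \cite{KOW}. They obtained a spheroidal mode-sum for the redshift of circular equatorial orbits and gave its parameter as a post-Newtonian series. Post-Newtonian calculations of the redshift for eccentric equatorial orbits likewise subtract the large-$\ell$ limit of the modes order by order \cite{Munna}. I am not aware of a spheroidal mode-sum for the force on inclined orbits in the strong field.

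The aim of this work is to derive one, with no expansion in spin, velocity or inclination. The main result is Eq.~\eqref{eq:main}, with the parameters \eqref{eq:EL} and \eqref{eq:BJ}. It covers all the orbits of Ref.~\cite{W14} together with the polar orbits left out there. Equation~\eqref{eq:generic} is its weighted counterpart for eccentric, inclined orbits.

Section~\ref{sec:setup} describes the orbits and the field. Section~\ref{sec:modesum} states and derives the formulae, Sec.~\ref{sec:algorithm} lists the steps needed to use them, and Sec.~\ref{sec:results} gives analytic tests. Two technical results are proved in the appendices. I work in Boyer--Lindquist coordinates with signature $(-+++)$ and $G=c=1$. The symbol $\sim$ denotes an asymptotic expansion to all orders.

\section{Orbits and perturbation formalism}\label{sec:setup}

The black hole has mass $M$ and spin parameter $0<a<M$, and $\Delta=r^2-2Mr+a^2$, $\rho^2=r^2+a^2\cos^2\theta$. A charge $q$ follows a fixed bound geodesic $x_p(\tau)$ outside the horizon, with four-velocity $u^\alpha$. I call the orbit circular if $r_p$ is constant, whatever its inclination.

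\subsection{A bound on the angular velocity}

For any timelike curve outside the horizon let $\boldsymbol\Omega=(\Omega_1,\Omega_2)=(d\theta/dt,\sin\theta\,d\varphi/dt)$ be its velocity on the unit sphere. Put $\mathbf e=(0,1)$ and $D=1-a\Omega_2\sin\theta$. The line element
\begin{equation}
ds^2=-\frac{\Delta}{\rho^2}(dt-a\sin^2\theta\,d\varphi)^2+\frac{\sin^2\theta}{\rho^2}\left[(r^2+a^2)d\varphi-a\,dt\right]^2+\rho^2d\theta^2+\frac{\rho^2}{\Delta}dr^2
\end{equation}
shows that $\rho^2\boldsymbol\Omega=D(a\sin\theta\,\mathbf e+\sqrt\Delta\,\mathbf n)$ for some vector with $|\mathbf n|<1$. Eliminating $D$ gives
\begin{equation}
\boldsymbol\Omega=\frac{a\sin\theta\,\mathbf e+\sqrt\Delta\,\mathbf n}{r^2+a^2+a\sqrt\Delta\,n_2\sin\theta}.
\end{equation}
Since $\sqrt\Delta\le r-a$,
\begin{equation}\label{eq:speed}
a|\boldsymbol\Omega|\le\frac{ar}{r^2-ar+2a^2}\le\nu\equiv\frac1{2\sqrt2-1}<0.547 .
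\end{equation}
This bound is what makes the final formula valid at every radius and spin.

\subsection{Multipole decomposition}

The field obeys $\Box\Phi=-4\pi q\int\delta^4(x-x_p(\tau))(-g)^{-1/2}d\tau$. The operator $\rho^2\Box$ commutes with
\begin{equation}
\hat\omega=i\partial_t,\qquad\hat m=-i\partial_\varphi,\qquad\hat\lambda=-\nabla^2_{S^2}+a^2\cos^2\theta\,\partial_t^2 .
\end{equation}
These commute with one another and are self-adjoint for the measure $\sin\theta\,dt\,d\theta\,d\varphi$. The retarded field is a sum of their joint eigenfunctions,
\begin{equation}\label{eq:modes}
\Phi=\sum_{\ell m\omega}\Phi_{\ell m\omega},\qquad\Phi_{\ell m\omega}=R_{\ell m\omega}(r)S_{\ell m}(\theta)e^{im\varphi-i\omega t},\qquad\omega=m\Omega_\varphi+k\Omega_\theta+n\Omega_r .
\end{equation}
Here $\Omega_\varphi,\Omega_\theta,\Omega_r$ are the orbital frequencies, $k$ and $n$ are integers, and $n=0$ for circular orbits. The functions $S_{\ell m}e^{im\varphi}$ are unit-normalized spheroidal harmonics of spheroidicity $-a^2\omega^2$. The index $\ell$ is always spheroidal, and $L\equiv\ell+1/2$. By the min-max principle the eigenvalue $\lambda$ decreases with $a^2\omega^2$ and satisfies
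\begin{equation}\label{eq:minmax}
\ell(\ell+1)-a^2\omega^2\le\lambda\le\ell(\ell+1).
\end{equation}

The homogeneous radial equation is $\Delta\partial_r(\Delta\partial_rR)=VR$, where
\begin{equation}\label{eq:V}
V=\Delta(\lambda+a^2\omega^2-2am\omega)-\left[(r^2+a^2)\omega-am\right]^2 .
\end{equation}
Let $R^-$ and $R^+$ be its solutions with retarded boundary conditions at the horizon and at infinity. With $\langle\cdot\rangle_t$ a long-time average,
\begin{equation}\label{eq:R}
R_{\ell m\omega}(r)=4\pi q\left\langle G_{\ell m\omega}(r,r_p)\frac{S_{\ell m}(\theta_p)}{u^t}e^{i\omega t-im\varphi_p}\right\rangle_t,\qquad
G_{\ell m\omega}(r,r')=\frac{R^-(r_<)R^+(r_>)}{\Delta(R^+\partial_rR^--R^-\partial_rR^+)} .
\end{equation}
The modes of the force are $F_\alpha^{\ell m\omega}=q\,\partial_\alpha\Phi_{\ell m\omega}(x_p)$. \emph{On a worldline of constant $r$, $\partial_r$ always means the average of the two one-sided derivatives.}

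I also use $(\omega,m,\lambda)$ for the symbols of the three operators, that is, for the following functions of a covector $\xi_\alpha$:
\begin{equation}\label{eq:symbols}
\omega=-\xi_t,\qquad m=\xi_\varphi,\qquad\lambda=|\xi|^2-a^2\omega^2\cos^2\theta,\qquad|\xi|^2\equiv\xi_\theta^2+\xi_\varphi^2/\sin^2\theta .
\end{equation}
In this notation $\rho^2g^{\alpha\beta}\xi_\alpha\xi_\beta=\Delta\xi_r^2+V/\Delta$. For any fixed length $b>a$ the combination
\begin{equation}
P=\lambda+b^2\omega^2
\end{equation}
is positive definite in $(\xi_t,\xi_\theta,\xi_\varphi)$, so $\hat P$ is elliptic on a surface of constant $r$.

\subsection{The self-force and the singular field}

I take two standard properties of the retarded field as given.

(i) The field is smooth off the worldline and is represented by its modes. That is, $G_{\ell m\omega}$ is locally bounded for real $\omega$, and the series \eqref{eq:modes} and its radial derivative converge as tempered distributions on the surfaces of constant $r$ considered. For a source of finite duration the frequency sum becomes an integral. Every frequency-domain calculation starts from this.

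(ii) Near the worldline $\Phi=\Phi^S+\Phi^R$, where $\Phi^R$ is smooth and $F_\alpha^\self=q\,\partial_\alpha\Phi^R(x_p)$ \cite{DW,PPV}. The singular field $\Phi^S$ is a smooth function divided by the orthogonal geodesic distance to the worldline. It is determined locally and is the same for the advanced field. This follows from the Hadamard form of the singular Green function, and holds for any smooth timelike worldline and smoothly varying charge.

Choose a coordinate that has nonzero derivative along the worldline, and let $X^A$ be the other three, measured from their worldline values. Taylor expansion of the form in (ii) gives
\begin{equation}\label{eq:sing}
\Phi^S\sim\sum_{j\ge0}\frac{Q_{3j}(X)}{\left[(g_{AB}+u_Au_B)X^AX^B\right]^{j+1/2}},\qquad Q_0=q .
\end{equation}
Each $Q_{3j}$ is a homogeneous polynomial of degree $3j$. All coefficients vary smoothly along the worldline, and the series can be differentiated term by term.

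\section{Self-force via spheroidal mode-sum regularization}\label{sec:modesum}

I first state the results. In both of them the regularization parameters come from a single function $\B(x,v)$ of a point and a timelike vector:
\begin{equation}\label{eq:EL}
B_\alpha[\B]=\frac{q^2}2\left(\frac{\partial\B}{\partial x^\alpha}-\frac d{d\tau}\frac{\partial\B}{\partial v^\alpha}\right)_{x=x_p,\;v=u}.
\end{equation}
The components of $v$ are independent variables, and the normalization of $u$ is imposed after taking the partial derivatives.

\medskip\noindent\textit{Inclined circular orbits.} At every point of every circular geodesic, the sum $F_\alpha^\ell=\sum_{m,k}F_\alpha^{\ell m\omega}$ converges absolutely, and
\begin{equation}\label{eq:main}
F_\alpha^\self=\sum_{\ell=0}^\infty\left(F_\alpha^\ell-B_\alpha[\B_J]\right),\qquad\alpha=t,r,\theta,\varphi .
\end{equation}
There are $\ell$-independent coefficients $D_{\alpha,j}$ such that
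\begin{equation}\label{eq:tail}
F_\alpha^\ell-B_\alpha[\B_J]\sim\sum_{j\ge1}\frac{D_{\alpha,j}}{(L^2-1)(L^2-4)\cdots(L^2-j^2)} .
\end{equation}
Likewise $\Phi^R(x_p)=\sum_\ell(\Phi^\ell-q\B_J)$, where $\Phi^\ell=\sum_{m,k}\Phi_{\ell m\omega}(x_p)$. The function $\B_J$ does not depend on $v^r$ and is given by
\begin{equation}\label{eq:BJ}
\B_J(x,v)=\frac1{2\pi v^t}\int_0^{2\pi}\frac{d\beta}{J\sqrt V},
\end{equation}
with $J$ and $V$ evaluated at
\begin{equation}\label{eq:circle}
m=\sin\theta\sin\beta,\qquad\omega=\frac{v^\theta\cos\beta+v^\varphi m}{v^t},\qquad\lambda=1-a^2\omega^2\cos^2\theta .
\end{equation}
Here $J(\omega,m,\lambda)$ is the classical counterpart of $L$. Writing $c=a\omega$ from now on,
\begin{gather}
J=\frac1{2\pi}\int_0^{2\pi}\left[h+\frac{c^2(1-\zeta)}{h+h_1}\right]d\chi,\qquad h=\sqrt{\sigma+c^2\zeta\sin^2\chi},\qquad h_1=\sqrt{\sigma+c^2},\label{eq:J}\\
\sigma=\frac12\left[\lambda-c^2+\sqrt{(\lambda-c^2)^2+4c^2(\lambda-m^2)}\right],\qquad\zeta=\frac{\lambda-m^2}\sigma .\label{eq:sigma}
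\end{gather}
Where a polar orbit crosses the axis, Eq.~\eqref{eq:EL} is to be used in regular coordinates on the sphere.

\medskip\noindent\textit{Eccentric, inclined orbits.} Call $f$ a \emph{cutoff} if it is a real smooth function that equals one near zero and vanishes for large argument. For any cutoff, any bound geodesic and any point at which $u^r\ne0$,
\begin{equation}\label{eq:generic}
\sum_{\ell m\omega}f(\eps\sqrt P)\,F_\alpha^{\ell m\omega}\sim\frac{B_\alpha[\B_P]}\eps\int_0^\infty\!f\,dx+F_\alpha^\self+\sum_{j\ge1}b_{\alpha,j}\,\eps^{2j-1}\qquad(\eps\to0),
\end{equation}
where
\begin{equation}\label{eq:BP}
\B_P(x,v)=\frac1{\pi v^t\rho^2\sin\theta}\int_0^\infty\frac{d\eta}{\sqrt{\det(\mathsf P+\eta\,\mathsf G)}} .
\end{equation}
Here $\mathsf P$ and $\mathsf G$ are the $3\times3$ matrices of the quadratic forms $P$ and $g^{\alpha\beta}\xi_\alpha\xi_\beta$ in $(\xi_r,\xi_\theta,\xi_\varphi)$, after $\xi_t$ is eliminated using $\xi_\alpha v^\alpha=0$.

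\medskip
The derivation has three steps. I show that any smoothly weighted sum has the self-force as its constant term. I then find its divergent term. Finally, for circular orbits, I remove the weight.

\subsection{Weighted mode sums}\label{sec:weighted}

Fix a point $x_0$ on the worldline. Let $\N$ be the surface $r=r_0$ through it, with points $y=(t,\theta,\varphi)$, and let $y_0$ be the position of $x_0$ in $\N$. I treat two cases together: either $r$ is constant along the worldline, or $u^r\ne0$ at $x_0$.

Call a real smooth function $w(\omega,m,\lambda;\eps)$ a \emph{weight} if it is even under $(\omega,m)\to(-\omega,-m)$, is supported in a fixed compact set, equals one in a fixed neighborhood of the origin, and has an expansion $w_0+\eps^2w_1+\eps^4w_2+\cdots$ with all derivatives. Multiplying each mode by $w(\eps\omega,\eps m,\eps^2\lambda;\eps)$ applies the operator $W=w(\hat A;\eps)$, where $\hat A=(\eps\hat\omega,\eps\hat m,\eps^2\hat\lambda)$. I write $\Phi_\eps=W\Phi$.

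The functional calculus for commuting, jointly elliptic operators \cite{Charbonnel,DS} states that $W$ is a semiclassical pseudodifferential operator. (As no coefficient depends on $t$, this is the calculus on the compact sphere with $\eps\omega$ as a smooth parameter.) Away from $y=y'$ its kernel and all derivatives are $O(\eps^\infty)$, with rapid decay in $t-t'$. In any chart
\begin{equation}\label{eq:kernel}
W(y,y')\sim\sum_{j\ge0}\eps^{j-3}K_j\!\left(y,\frac{y'-y}\eps\right),\qquad K_j(y,Y)=\int\frac{d^3\xi}{(2\pi)^3}e^{-i\xi\cdot Y}\tilde w_j(y,\xi),
\end{equation}
where the $K_j$ and the rescaled remainders are Schwartz functions of $Y$. The $\tilde w_j$ are found by collecting powers of $\eps$ in the Taylor series
\begin{equation}\label{eq:taylor}
\sum_j\eps^j\tilde w_j=\sum_\mu\frac{(\partial^\mu w)(A;\eps)}{\mu!}\left[(\hat A-A)^\mu e^{i\xi\cdot(y'-y)/\eps}\right]_{y'=y}.
\end{equation}
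Here $\mu=(\mu_1,\mu_2,\mu_3)$ is a multi-index, $A$ is the triple \eqref{eq:symbols} at $(y,\xi)$, and $\hat A$ acts on $y'$.

Two consequences are needed. First, the symbol \eqref{eq:taylor} is one near $\xi=0$, so $W$ changes a smooth function of compact support by $O(\eps^\infty)$. Second, the bracket in Eq.~\eqref{eq:taylor} is a homogeneous polynomial in $(\eps,\xi)$ of degree $\mu_1+\mu_2+2\mu_3$. Under $(\eps,\xi)\to(-\eps,-\xi)$ it acquires the sign $(-1)^{\mu_1+\mu_2}$, and so does $\partial^\mu w$. Hence
\begin{equation}\label{eq:Kparity}
K_j(y,-Y)=(-1)^jK_j(y,Y).
\end{equation}
The kernel $\partial_yW$ has an expansion of the same form starting at $j=-1$, with coefficients $\partial_yK_j-\partial_YK_{j+1}$. These also obey Eq.~\eqref{eq:Kparity}.

Now let $\psi^S$ be the restriction to $\N$ of either $\Phi^S$ or $\partial_r\Phi^S$. I claim that, in a suitable chart $Y$ centered on $y_0$,
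\begin{equation}\label{eq:psiparity}
\psi^S\sim\sum_d\psi_d(Y),\qquad\psi_d(-Y)=(-1)^{d+1}\psi_d(Y),
\end{equation}
where $\psi_d$ is locally integrable and homogeneous of degree $d$. The sum has $d\ge-1$ for the field and $d\ge-2$ for its radial derivative.

If $u^r\ne0$, use $r$ as the coordinate along the worldline in Eq.~\eqref{eq:sing} and take $Y=X$. The claim is then immediate, since $|Y|^{-2}$ is integrable in three dimensions.

If $r$ is constant, use $t$ and take $Y=(t-t_0,X^\theta,X^\varphi)$. The leading term of Eq.~\eqref{eq:sing} is even in $X^r$, so its radial derivative drops out of the two-sided average. Everything that remains is bounded by a multiple of $[(X^\theta)^2+(X^\varphi)^2]^{-1/2}$. This is integrable, so dominated convergence lets us set $X^r=0$. On expanding the coefficients in $t-t_0$, each power raises the degree by one and reverses the parity. This proves the claim.

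Apply Eq.~\eqref{eq:kernel} to $\Phi$. The region away from $y_0$ contributes $O(\eps^\infty)$, and $\Phi^R$ is reproduced to the same accuracy. The singular field contributes the terms
\begin{equation}
\eps^{j+d}\int K_j(y_0,Y)\,\psi_d(Y)\,d^3Y ,
\end{equation}
and the same rescaling shows that the remainders are of arbitrarily high order. The integrand has parity $(-1)^{j+d+1}$, so only odd powers of $\eps$ survive. The same holds with $\partial_yW$ in place of $W$. In every case $j+d\ge-2$, and therefore
\begin{equation}\label{eq:weighted}
\Phi_\eps(x_0)\sim\Phi^R(x_0)+\sum_{j\ge0}b_j\eps^{2j-1},\qquad q\,\partial_\alpha\Phi_\eps(x_0)\sim F_\alpha^\self+\sum_{j\ge0}b_{\alpha,j}\eps^{2j-1}.
\end{equation}
The coefficients depend only on $w$ and on the singular field near $x_0$. The argument does not use the geodesic equation or constancy of the charge. It is uniform over smooth compact families of worldlines and points belonging to the same case. Parity plays the same role here as in the spherical-harmonic scheme \cite{BO02} and in angle-averaged formulations of the self-force \cite{Gralla}.

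\subsection{Regularization parameters}\label{sec:parameters}

Let $z(\tau)$ be a timelike curve with an arbitrary parameter and tangent $v$, and take the source $\int e(\tau)\delta^4(x-z)(-g)^{-1/2}d\tau$. The leading term of its singular field is the field of uniform motion in the metric frozen at $x_0$. Its Fourier transform is $8\pi^2e\,\delta(\xi\cdot v)/(\sqrt{-g}\,g^{\alpha\beta}\xi_\alpha\xi_\beta)$. Since $\tilde w_0=w_0$, we have $b_0=e\B_w$ with
\begin{equation}\label{eq:Bw}
\B_w(x,v)=\frac1{2\pi^2\sqrt{-g}}\int d^4\xi\;\delta(\xi\cdot v)\,\frac{w_0(\omega,m,\lambda)}{g^{\alpha\beta}\xi_\alpha\xi_\beta}.
\end{equation}

A direct calculation of $b_{\alpha,0}$ would need subleading terms of both the kernel and the singular field. These can be avoided by reciprocity, the property that also underlies Hamiltonian treatments of the conservative self-force \cite{Fujita}. For $e$ of compact support, $\Phi_\eps(x)=\int G_\eps(x,z)\,e\,d\tau$, where
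\begin{equation}
G_\eps(x,x')=2\int d\omega\sum_{\ell m}w\,G_{\ell m\omega}(r,r')S_{\ell m}(\theta)S_{\ell m}(\theta')e^{im(\varphi-\varphi')-i\omega(t-t')} .
\end{equation}
The sum is finite and the frequency range is bounded. Thus $G_\eps$ is Lipschitz, and is smooth except for a kink at $r=r'$. Because $G_{\ell m\omega}$ is symmetric in $r,r'$ and $w$ is even, exchanging $x$ and $x'$ gives the weighted \emph{advanced} Green function.

Take a short segment of the orbit about $x_0$, and let $e$ be supported on it with $e=q$ near $x_0$. By Eq.~\eqref{eq:weighted},
\begin{equation}\label{eq:I}
I[z]\equiv\iint e(\tau)e(\tau')\,G_\eps(z(\tau),z(\tau'))\,d\tau\,d\tau'=\frac1\eps\int e^2\B_w(z,\dot z)\,d\tau+O(1).
\end{equation}
Consider the curves $z_\eta=x_p+\eta\,\delta z$, with $\delta z$ supported where $e=q$. For a circular orbit take $\delta z^r=0$, so that only tangential derivatives occur. If $u^r\ne0$, the kink is met only on the null set $\tau=\tau'$. In both cases we may differentiate under the integral:
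\begin{equation}\label{eq:dI}
\frac{dI}{d\eta}=\int q\,\delta z^\alpha\,\partial_\alpha\left(\Phi_\eps^{\rm ret}+\Phi_\eps^{\rm adv}\right)d\tau=\frac2\eps\int\delta z^\alpha\,b_{\alpha,0}[z_\eta]\,d\tau+O(1).
\end{equation}
The second equality holds because the two fields have the same singular part. Integrate Eq.~\eqref{eq:dI} over $\eta$, compare the coefficient of $1/\eps$ with Eq.~\eqref{eq:I}, and differentiate that coefficient at $\eta=0$. As $\delta z$ is arbitrary,
\begin{equation}\label{eq:bEL}
b_{\alpha,0}=B_\alpha[\B_w].
\end{equation}

This leaves the radial component for circular orbits. By symmetry, the average of the two one-sided derivatives of $G_{\ell m\omega}(r,r_0)$ at $r=r_0$ equals $\frac12dG_{\ell m\omega}(r_0,r_0)/dr_0$. Hence $\partial_r\Phi_\eps(x_0)$ is half the derivative of $\Phi_\eps(x_0)$ under a joint radial displacement of the worldline and the field point. Integrating over the displacement and comparing coefficients as before gives $b_{r,0}=\frac12q^2\partial_r\B_w$. This is Eq.~\eqref{eq:bEL} with $\B_w$ restricted to $v^r=0$.

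For eccentric orbits take $w=f(\sqrt P)$. The values of $(\omega,m,\lambda)$ that occur with $P$ bounded form a bounded set, so $w$ can be cut off outside that set to make it a weight. In polar coordinates on the space $\xi\cdot v=0$, Eq.~\eqref{eq:Bw} becomes $\int_0^\infty f\,dx$ times a factor independent of $f$. That factor can be evaluated with $f=e^{-x^2}$, using
\begin{equation}
\int d^3\xi\,\frac{e^{-\xi\mathsf P\xi}}{\xi\mathsf G\xi}=\int_0^\infty d\eta\int d^3\xi\,e^{-\xi(\mathsf P+\eta\mathsf G)\xi}=\pi^{3/2}\int_0^\infty\frac{d\eta}{\sqrt{\det(\mathsf P+\eta\,\mathsf G)}} .
\end{equation}
The result is $\B_w=\B_P\int_0^\infty f\,dx$. With Eqs.~\eqref{eq:weighted} and \eqref{eq:bEL}, this establishes Eq.~\eqref{eq:generic}.

\subsection{Mode-sum for inclined circular orbits}\label{sec:sharp}

Two things remain to be shown for circular orbits. One is that a cutoff in $\ell$ acts as a weight. The other is that $F_\alpha^\ell$ has no part oscillating in $\ell$, which a smooth cutoff would hide. For the second I use the periodic-flow method of spectral geometry \cite{CdV,Zelditch}.

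The field is invariant under $(t,\varphi)\to(t+T,\varphi+\Omega_\varphi T)$ with $T=2\pi/\Omega_\theta$. The quotient of $\N$ by this map is compact, and the modes \eqref{eq:modes} form an orthogonal basis on it. Let $\psi$ be the restriction of $\Phi$ or of $\partial_r\Phi$. Let $a_\ell$ be the value at $y_0$ of its $\ell$-mode, or of a tangential derivative of that mode. This covers $\Phi^\ell$ and all four $F_\alpha^\ell$.

I count $\omega$ and $m$ as having degree one and $\lambda$ as having degree two. A classical symbol is a smooth function with a termwise differentiable expansion in homogeneous terms of descending integer degree. I use two standard results on compact manifolds.
\begin{itemize}
\item A classical symbol in $(\hat\omega,\hat m,\hat\lambda)$ is a classical pseudodifferential operator, whose principal symbol is found by substituting Eq.~\eqref{eq:symbols}. It is smoothing on any open cone where the symbol vanishes \cite{Strichartz,Taylor}.
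\item If $\hat\Lambda$ is such an operator, self-adjoint and elliptic of order one, then $e^{-is\hat\Lambda}$ moves wavefront sets along the Hamiltonian flow of its principal symbol. For small $s$ it is given by geometrical optics, up to a smooth error \cite{Hormander,Taylor}.
\end{itemize}

\subsubsection{The cutoff in $\ell$ as a weight}

Fourier transforming Eq.~\eqref{eq:sing} in $(X^\theta,X^\varphi)$ shows that near the worldline, up to a smooth function,
\begin{equation}\label{eq:conormal}
\psi=\int d^2\kappa\;e^{i\kappa\cdot X}\,C(t,\kappa),
\end{equation}
with $C$ a classical symbol in $\kappa$. The wavefront set of $\psi$ therefore contains only covectors on the worldline with $\xi\cdot u=0$. For these, Eq.~\eqref{eq:speed} gives $|c|\le\nu|\xi|$ and $\lambda\ge(1-\nu^2)|\xi|^2$, so that
\begin{equation}\label{eq:WF}
c^2\le\frac{\nu^2}{1-\nu^2}\,\lambda<0.43\,\lambda .
\end{equation}

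Take a symbol of degree zero that vanishes for $c^2\le0.45\lambda$ and, at large $P$, equals one for $c^2\ge\lambda/2$. It maps $\psi$ to a smooth function. Hence the coefficients of the modes with $c^2\ge\lambda/2$ decay faster than any power of $P$. All coefficients, the eigenfunctions and their derivatives, and the number of modes grow at most polynomially in $P$. Also $L^2\le P+1/4$ by Eq.~\eqref{eq:minmax}. At fixed $\ell$ only finitely many modes have $c^2<\lambda/2$, so the sum defining $a_\ell$ converges absolutely.

The remaining modes lie in the cone
\begin{equation}
\Gamma=\{c^2\le\lambda/2,\ m^2\le\lambda,\ \lambda>0\}.
\end{equation}
In Appendix~\ref{app:eigen} I show that, uniformly for these modes,
\begin{equation}\label{eq:BS}
L\sim J+J_1+J_2+\cdots .
\end{equation}
Each $J_j$ is a real function of $(c^2,m^2,\lambda)$, smooth near $\Gamma$ and homogeneous of degree $1-2j$. Extend these functions smoothly to all $(\omega,m,\lambda)\neq0$, preserving evenness, homogeneity and the positivity of $J$. Let $\Lambda$ be a positive, even classical symbol with the resulting expansion.

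Only odd degrees occur in $\Lambda$, so $f(\eps\Lambda)$ defines a weight for every cutoff $f$, with $w_0=f(J)$. Moreover, each mode either has a rapidly decaying coefficient or has $L-\Lambda=O(P^{-\infty})$. Replacing $L$ by $\Lambda$ mode by mode therefore changes
\begin{equation}
\sum_\ell f(\eps L)\,a_\ell\qquad\text{and}\qquad\mathcal A(s)\equiv\sum_\ell a_\ell\,e^{-isL}
\end{equation}
by $O(\eps^\infty)$ and by a smooth function of $s$, respectively. For the first sum, note that both cutoffs equal one unless $P$ is at least of order $\eps^{-2}$. In particular, the first sum has the expansion \eqref{eq:weighted}.

To find its leading coefficient, set $v^r=0$ in Eq.~\eqref{eq:Bw} and use $\int d\xi_r/(\Delta\xi_r^2+V/\Delta)=\pi/\sqrt V$. Here $V>0$, because a nonzero covector that annihilates $v$ is spacelike. Put $\xi_\theta=|\xi|\cos\beta$ and $\xi_\varphi=|\xi|\sin\theta\sin\beta$. Both $J$ and $\sqrt V$ have degree one, so the integral over $|\xi|$ gives
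\begin{equation}\label{eq:BwJ}
\B_w=\B_J\int_0^\infty f\,dx .
\end{equation}
Equation~\eqref{eq:WF} holds for every timelike $v$, so only the values of $J$ in $\Gamma$ enter.

\subsubsection{Large-$\ell$ behavior}

Up to a smooth function, $\mathcal A(s)$ is the value at $y_0$ of $e^{-is\hat\Lambda}\psi$ or of a tangential derivative of it. The flow of $J$ moves points in $t$ as well as in angle, so it could in principle carry a singularity from another part of the worldline to $y_0$. Appendix~\ref{app:flow} shows that this does not happen. A trajectory that starts on the worldline with $\xi\cdot u=0$ does not meet the worldline again for $0<|s|\le\pi$. Hence $\mathcal A$ is smooth at these values of $s$.

For small $s$, geometrical optics applied to Eq.~\eqref{eq:conormal} gives, near $y_0$ and up to a smooth function,
\begin{equation}
e^{-is\hat\Lambda}\psi=\int d^2\kappa\;e^{i\Theta}\,\tilde C(s,y,\kappa),\qquad\partial_s\Theta=-J(y,\partial_y\Theta),\qquad\Theta|_{s=0}=\kappa\cdot X,
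\end{equation}
with $\tilde C$ a classical symbol. At $y_0$ we have $X=0$, so $\Theta=-s\,p(s,\kappa)$, where $p$ has degree one in $\kappa$ and $p(0,\kappa)=J>0$. Use $p$ as the radial integration variable and integrate over the direction of $\kappa$. This gives
\begin{equation}
\mathcal A(s)=\int_0^\infty e^{-isp}\,\bar C(s,p)\,dp+\text{smooth},
\end{equation}
with $\bar C$ a classical symbol in $p$. In $a_\ell=(2\pi)^{-1}\int_{-\pi}^{\pi}\mathcal A(s)e^{isL}ds$ the integrand is periodic, and only a neighborhood of $s=0$ contributes more than $O(L^{-\infty})$. Stationary phase at $(s,p)=(0,L)$ then yields an expansion in descending integer powers,
\begin{equation}\label{eq:aexp}
a_\ell\sim\sum_d\alpha_dL^d .
\end{equation}

\subsubsection{Removing the cutoff}

Any smooth $g$ with compact support in $(0,\infty)$ is a difference of two cutoffs. By Eq.~\eqref{eq:weighted}, $\sum_\ell g(\eps L)a_\ell$ contains only the powers $\eps^{-1},\eps,\eps^3,\dots$. By Eq.~\eqref{eq:aexp} and Poisson summation, it has the expansion $\sum_d\alpha_d\,\eps^{-d-1}\int x^dg\,dx$. Thus $\alpha_d=0$ unless $d=0,-2,-4,\dots$.

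In particular $a_\ell-\alpha_0$ is absolutely summable. Poisson summation applied to the even extension of $f$ gives $\sum_\ell f(\eps L)=\eps^{-1}\int_0^\infty f\,dx+O(\eps^\infty)$, and so
\begin{equation}
\sum_\ell f(\eps L)\,a_\ell=\frac{\alpha_0}\eps\int_0^\infty f\,dx+\sum_\ell(a_\ell-\alpha_0)+o(1).
\end{equation}
Compare this with Eqs.~\eqref{eq:weighted}, \eqref{eq:bEL} and \eqref{eq:BwJ}. The divergent terms show that $F_\alpha^\ell\to B_\alpha[\B_J]$ and $\Phi^\ell\to q\B_J$. The constant terms give Eq.~\eqref{eq:main} and its analogue for the field. Rearranging the series in $L^{-2}$ gives Eq.~\eqref{eq:tail}, which completes the derivation.

\subsection{Conservative and dissipative pieces}

The dissipative force is generated by $(\Phi^{\rm ret}-\Phi^{\rm adv})/2$, which is smooth. On a circular orbit its spheroidal $\ell$-modes therefore decay faster than any power of $L$. The parameters $B_\alpha$ and $D_{\alpha,j}$ belong entirely to the conservative piece.

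\section{Algorithm}\label{sec:algorithm}

The formulae lead to the following procedure.
\begin{itemize}
\item\textit{Modes.} Compute $R_{\ell m\omega}$ from Eq.~\eqref{eq:R} and differentiate each mode at the particle. For $F_\theta$ use $dS_{\ell m}/d\theta$ as it stands.
\item\textit{Circular orbits.} Average the two radial derivatives, sum over $m$ and $k$, and subtract $B_\alpha[\B_J]$. Every computed multipole enters the sum \eqref{eq:main}.
\item\textit{Uncomputed multipoles.} Each term on the right of Eq.~\eqref{eq:tail} sums to zero over $\ell\ge0$ \cite{DMW}. The usual fit for the large-$\ell$ tail therefore applies unchanged.
\item\textit{Eccentric orbits.} Form the sum \eqref{eq:generic} with the inhomogeneous solutions \eqref{eq:R}. Extended homogeneous solutions \cite{BOS} are not used. Since the exponents of $\eps$ are known, Richardson extrapolation from $N$ fixed multiples of $\eps$ leaves an error $O(\eps^{2N-1})$ once the divergent term is subtracted.
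\end{itemize}

\section{Results}\label{sec:results}

I first test the formulae in two limits where an independent answer is available. I then show that the radial average cannot be dropped.

\subsection{Orbits about a Schwarzschild black hole}

For a circular orbit with $a\to0$ we have $J=1$ and, after a shift of $\beta$, $V=r(r-2M)-r^4|\boldsymbol\Omega|^2\sin^2\beta$. The function $\B_J$ depends on the angular motion only through its speed, so $B_t=B_\theta=B_\varphi=0$ at every inclination. Differentiating with respect to $r$ and then setting $|\boldsymbol\Omega|^2=M/r^3$ gives
\begin{equation}
B_r=\frac{q^2}{\pi r^2}\sqrt{\frac{r-3M}{r-2M}}\,(E-2K),
\end{equation}
where $K$ and $E$ are complete elliptic integrals with parameter $M/(r-2M)$. These are the known values \cite{BO02}.

The velocity term of Eq.~\eqref{eq:EL} can be tested with an eccentric equatorial orbit of specific energy $\mathcal E$ and angular momentum $\mathcal L_z$. In the limit $a,b\to0$ the weight depends on $\ell$ alone, and Eq.~\eqref{eq:BP} becomes
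\begin{equation}
\B_P=\frac1{2\pi r}\int_0^{2\pi}\frac{d\beta}{\sqrt{-v^\alpha v_\alpha+r^2(v^\varphi)^2\cos^2\beta}} .
\end{equation}
With the elliptic parameter now equal to $\mathcal L_z^2/(r^2+\mathcal L_z^2)$,
\begin{equation}
\frac{\partial\B_P}{\partial v^t}=-\frac{2\mathcal E\,E}{\pi\sqrt{r^2+\mathcal L_z^2}},\qquad B_t=\frac{q^2\mathcal E\,r\,u^r\,(K-2E)}{\pi(r^2+\mathcal L_z^2)^{3/2}} .
\end{equation}
This again agrees with Ref.~\cite{BO02}.

\subsection{Flat spacetime in spheroidal coordinates}

The tests above are insensitive to the spheroidicity. To probe it, set $M=0$ with $a\ne0$, and drive the charge around the circle $r=r_0$, $\theta=\pi/2$ at frequency $\Omega$. The spacetime is flat, so $\Phi^R(x_p)=0$. Without using Sec.~\ref{sec:modesum}, I compute the $a^2\Omega^2$ term of
\begin{equation}
\Phi^\ell=\frac{4\pi q}{u^t}\sum_mS_{\ell m}^2(\pi/2)\,\mathcal G(r_0),\qquad\mathcal G(r)={\rm Re}\,G_{\ell m\omega}(r,r),\qquad\omega=m\Omega .
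\end{equation}
Put $C_\ell^2=(\ell^2-m^2)/(4\ell^2-1)$, $\Xi=L^2-1$ and $\gamma=1+2m^2-2\ell(\ell+1)$. First-order perturbation theory gives
\begin{equation}\label{eq:Spert}
S_{\ell m}^2(\pi/2)=|Y_{\ell m}(\pi/2,0)|^2\left[1+c^2\left(\frac{C_\ell^2}{2\ell-1}-\frac{C_{\ell+1}^2}{2\ell+3}\right)+O(c^4)\right].
\end{equation}
As a normalized product of two homogeneous solutions, $\mathcal G$ obeys $2\mathcal G\mathcal G''-\mathcal G'^2-4V\mathcal G^2=-1$, where a prime is $\Delta\,d/dr$. Solving in powers of $\omega^2r^2$ and $a^2/r^2$, with $\lambda=\ell(\ell+1)+c^2\gamma/(4\Xi)+O(c^4)$, gives
\begin{equation}\label{eq:Gpert}
2Lr\,\mathcal G=1+\frac{\omega^2r^2}{2\Xi}+\frac{\gamma a^2}{4\Xi r^2}+c^2\left(\frac1{2\Xi}+\frac\gamma{4\Xi^2}\right)+O(a^4,\omega^4).
\end{equation}
Averaged with the weights $2\pi|Y_{\ell m}(\pi/2,0)|^2/L$, the addition theorem gives $\overline{m^2}=\ell(\ell+1)/2$ and $\overline{m^4}=\ell(\ell+1)[3\ell(\ell+1)-2]/8$. The coefficient of $a^2\Omega^2$ in $u^tr_0\Phi^\ell/q$ is therefore
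\begin{equation}\label{eq:test}
\left(-\frac1{16}+\frac9{256\,\Xi^2}\right)+\left(\frac3{16}+\frac3{32\,\Xi}-\frac9{256\,\Xi^2}\right)=\frac18+\frac3{32(L^2-1)},
\end{equation}
where the two brackets come from Eqs.~\eqref{eq:Spert} and \eqref{eq:Gpert}.

In Eq.~\eqref{eq:BJ} we now have $V=(r_0^2+a^2)(1-\Omega^2r_0^2\sin^2\beta)-a^2\sin^2\beta$ and $J=1+\frac14a^2\Omega^2\sin^2\beta\cos^2\beta+\cdots$. These contribute $5/32$ and $-1/32$ to the same coefficient, for a total of $1/8$. This is the constant in Eq.~\eqref{eq:test}. The remainder sums to zero over $\ell$, as $\Phi^R(x_p)=0$ requires.

\subsection{One-sided derivatives about a Kerr black hole}

In the spherical-harmonic scheme either one-sided radial derivative may be used, because the two differ by an exact multiple of $L$. Spheroidal modes do not have this property. For a circular equatorial orbit with any $M$, Eqs.~\eqref{eq:R} and \eqref{eq:Spert} give
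\begin{equation}
F_{r+}^\ell-F_{r-}^\ell=-\frac{4\pi q^2}{\Delta u^t}\sum_mS_{\ell m}^2(\pi/2)=-\frac{2Lq^2}{\Delta u^t}\left[1+a^2\Omega_\varphi^2\left(-\frac1{16}+\frac9{256\,\Xi^2}\right)+O(a^4\Omega_\varphi^4)\right].
\end{equation}
The sum $\sum_\ell L/\Xi^2=\frac14\sum_\ell[(L-1)^{-2}-(L+1)^{-2}]$ telescopes to $2$. Suppose one works order by order in $a\Omega_\varphi$ and subtracts from $F_{r\pm}^\ell$ only its nondecaying terms. The result is then wrong at second order by
\begin{equation}
\mp\frac{9\,q^2a^2\Omega_\varphi^2}{128\,\Delta\,u^t}.
\end{equation}
The one-sided sum still converges, so a convergence test would not reveal this error.

\section{Concluding remarks}

I have shown that all four components of the SSF on an inclined circular orbit in Kerr spacetime can be regularized directly in spheroidal harmonics, at any radius, inclination and subextremal spin. The formula needs one subtraction per component, and its large-$\ell$ tail has the same form as in the spherical-harmonic scheme. For eccentric, inclined orbits the weighted sum \eqref{eq:generic} also removes the need for re-expansion.

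The eccentric result is the weaker of the two. I have not shown that an unweighted sum over $\ell$ works there, with either inhomogeneous or extended homogeneous solutions. Nor is Eq.~\eqref{eq:generic} claimed to hold uniformly as $u^r\to0$, so at a radial turning point the force must be obtained by continuity. I have established the form of the higher-order parameters $D_{\alpha,j}$ but have not computed them. I have not implemented either formula numerically.

The natural next step is the gravitational case. The speed bound and the flow of $J$ involve only principal symbols, which do not depend on spin weight. Metric reconstruction and the choice of gauge would need a separate analysis.

\appendix

\section{Spheroidal eigenvalues at large $\ell$}\label{app:eigen}

Here I prove Eq.~\eqref{eq:BS}. Its leading term is the Bohr--Sommerfeld rule used for Kerr quasinormal modes \cite{Yang}, and the contour form of the higher terms goes back to Dunham \cite{Dunham}. What is needed here is an error estimate that is uniform in $m/L$, including $m=0$ and $|m|=\ell$.

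First note that $c^2\le\lambda/2$ implies $m^2\le\lambda$, for eigenvalues and for covectors alike. This is clear if $m^2<c^2$. Otherwise it follows from $m^2/\sin^2\theta-c^2\cos^2\theta\ge m^2$.

With $z=\cos\theta$ and $dx=dz/(1-z^2)$, the angular equation is
\begin{equation}\label{eq:angular}
\frac{d^2S}{dx^2}+US=0,\qquad U=(\lambda+c^2z^2)(1-z^2)-m^2=(\zeta-z^2)(\sigma+c^2z^2).
\end{equation}
On $\Gamma$ we have $\sigma\ge\lambda-c^2\ge c^2$ and $m^2=(1-\zeta)h_1^2$, so $0\le\zeta\le1$. The function \eqref{eq:J} is the action
\begin{equation}\label{eq:action}
J=|m|+\frac1{2\pi}\oint\xi_\theta\,d\theta=|m|+\frac2\pi\int_0^{\sqrt\zeta}\frac{\sqrt U\,dz}{1-z^2}.
\end{equation}
To see this for $\zeta<1$, substitute $z=\sqrt\zeta\sin\chi$, write $|m|=(2\pi)^{-1}\int_0^{2\pi}(1-\zeta)h_1\,d\chi/(1-z^2)$, and use $h_1-h=c^2(1-z^2)/(h_1+h)$. The case $\zeta=1$ follows by continuity. The form \eqref{eq:J} shows that $J$ is positive and smooth near $\Gamma$.

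\medskip\noindent\textit{A contour on which the phase is real.} Consider $Z=\int_0^z\sqrt U\,dx$ in the first quadrant of the $z$-plane. As a function of $z^2$ this is a Schwarz--Christoffel map. Its image is the simple polygon with the following sides.
\begin{itemize}
\item The interval $[0,\sqrt\zeta]$ maps to the real segment $[0,\pi(J-|m|)/2]$.
\item The interval $(\sqrt\zeta,1)$ maps to a ray running vertically down from the end of that segment.
\item The pole at $z=1$ adds $\pi|m|/2$, so $(1,\infty)$ maps upwards along ${\rm Re}\,Z=\pi J/2$ and covers all positive heights.
\item The segment from $0$ to $i\sqrt\sigma/|c|$ maps to $[0,iH]$, for some $H>0$.
\item The rest of the imaginary axis maps to a horizontal ray running left from $iH$.
\end{itemize}
Some sides are absent if $\zeta=0$, $\zeta=1$ or $c=0$, and $H=\infty$ if $c=0$. In all cases the polygon contains the rectangle $0<{\rm Re}\,Z<\pi J/2$, $0<{\rm Im}\,Z<H$.

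Take the preimage of a horizontal segment across this rectangle and reflect it in both axes. The result is a closed curve $\mathcal C$ on which $\sqrt U\,dx$ is real, with $\oint_{\mathcal C}\sqrt U\,dx=2\pi J$. It surrounds $[-1,1]$ and encloses exactly two zeros of $U$, counted with multiplicity.

Because this period is real, ${\rm Im}\,Z$ is single-valued near $\mathcal C$, and its gradient does not vanish there. The closed level curve therefore persists and varies smoothly when the parameters change slightly. The curve is unaffected by scaling, and the section $\lambda=1$ of $\Gamma$ is compact. The estimates below are thus uniform on $\Gamma$.

\medskip\noindent\textit{Monodromy.} The functions $p^{-1/2}\exp(\pm i\int p\,dx)$ solve Eq.~\eqref{eq:angular} if $p^2=U+p^{1/2}\,d^2(p^{-1/2})/dx^2$. Iteration gives a formal series $p=\sum_jp_j$ with $p_0=\sqrt U$. Each $p_j$ is single-valued near $\mathcal C$, depends on the parameters only through $(c^2,m^2,\lambda)$, and has degree $1-2j$. Define
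\begin{equation}
J_j=\frac1{2\pi}\oint_{\mathcal C}p_j\,dx,\qquad J^{(N)}=J+J_1+\dots+J_N .
\end{equation}
These integrals are smooth near $\Gamma$, and are real by the symmetry $z\to\bar z$.

Truncate $p$ at $j=N$. The two functions then solve Eq.~\eqref{eq:angular} exactly with $U$ changed by $O(\lambda^{-N})$. Their exponential factors are uniformly bounded on $\mathcal C$, because $p_0\,dx$ is real there. The factor $p^{-1/2}$ changes sign around $\mathcal C$, because two zeros of $U$ are enclosed. By variation of parameters, the monodromy matrix of the true equation in this basis is
\begin{equation}
-\,{\rm diag}\left(e^{2\pi iJ^{(N)}},e^{-2\pi iJ^{(N)}}\right)+O(\lambda^{-N}).
\end{equation}

An eigenfunction is $(1-z^2)^{|m|/2}$ times an entire function, so it is single-valued on $\mathcal C$. The matrix therefore has eigenvalue one, and $J^{(N)}$ lies within $O(\lambda^{-N})$ of $\mathbb Z+1/2$.

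To identify the half-integer, decrease $|c|$ to zero at fixed $\ell$ and $m$. The eigenvalue increases, so the parameters stay in $\Gamma$ with $\lambda$ large. By continuity the half-integer does not change. At $c=0$ we have $J^{(N)}=\sqrt{\ell(\ell+1)}+O(1/\ell)$, so the half-integer is $L$. Hence $L=J^{(N)}+O(\lambda^{-N})$ for every $N\ge1$.

\section{The flow generated by $J$}\label{app:flow}

Consider a trajectory of the Hamiltonian $J$, with parameter $s$, that starts on a circular orbit with $\xi\cdot u=0$. The quantities $(\omega,m,\lambda)$ are conserved and lie in $\Gamma$ by Eq.~\eqref{eq:WF}. Assume first that $0<\zeta<1$.

Put $d\eta=2(\partial_\lambda J)\,ds$ and $z=\cos\theta=\sqrt\zeta\sin\chi$. Hamilton's equations give $d\theta/d\eta=\xi_\theta$, and hence $d\chi/d\eta=h$. Let $\eta_0$ be the period of this motion and $\langle\cdot\rangle$ the average over $\eta$. Differentiating Eq.~\eqref{eq:action} gives
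\begin{equation}
\partial_\lambda J=\frac{\eta_0}{4\pi},\qquad\partial_\omega J=2ac\,\langle z^2\rangle\,\partial_\lambda J,\qquad\partial_mJ=\sgn m-2m\left\langle\frac1{1-z^2}\right\rangle\partial_\lambda J .
\end{equation}
The period in $s$ is therefore $2\pi$. The other two equations of motion become
\begin{equation}
\frac{dt}{d\eta}=ac\left(z^2-\langle z^2\rangle\right),\qquad\frac{d\varphi}{d\eta}=\frac m{1-z^2}+\text{const},
\end{equation}
where the constant makes $\varphi$ advance by $2\pi\sgn m$ per period.

Compare the trajectory with the great circle $\cos\theta=\sqrt\zeta\sin\chi$, on which $\chi$ is arc length. Its azimuth obeys $d\bar\varphi/d\chi=\sgn(m)\sqrt{1-\zeta}/(1-z^2)$ and advances by the same amount per period. The difference $\delta=\varphi-\bar\varphi$ therefore satisfies
\begin{equation}
\frac{d\delta}{d\eta}=\sgn(m)\sqrt{1-\zeta}\left(\frac{c^2}{h+h_1}-\left\langle\frac{c^2}{h+h_1}\right\rangle\right).
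\end{equation}
On $\Gamma$ we have $h\ge|c|$ and $h_1\ge\sqrt2\,|c|$. It follows that
\begin{equation}
\left|\frac{d\delta}{d\chi}\right|\le\sqrt2-1,\qquad\left|\frac{dt}{d\chi}\right|\le a .
\end{equation}

The function $h$ has period $\pi$ in $\chi$, and its extreme values have ratio at most $\sqrt2$. For $|s|\le\pi$ the change $\Delta\chi$ thus obeys $|s|/\sqrt2\le|\Delta\chi|\le\pi$. The trajectory is then at an angular distance of at least $|\Delta\chi|-|\Delta\delta|\ge(2-\sqrt2)|\Delta\chi|$ from its starting point. In the corresponding coordinate time the particle moves through an angle of at most $\nu|\Delta\chi|$, by Eq.~\eqref{eq:speed}. The angle between the trajectory and the particle at equal $t$ is therefore at least
\begin{equation}
(2-\sqrt2-\nu)\,|\Delta\chi|\ge\frac{|s|}{40}.
\end{equation}
The flow is smooth, and covectors with $0<\zeta<1$ are dense among those in $\Gamma$, so the bound $|s|/40$ extends to $\zeta=0$ and $\zeta=1$ by continuity. The trajectory does not meet the worldline for $0<|s|\le\pi$.

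\begin{thebibliography}{99}
\bibitem{BO00} L. Barack and A. Ori, Phys. Rev. D \textbf{61}, 061502 (2000).
\bibitem{BO02} L. Barack and A. Ori, Phys. Rev. D \textbf{66}, 084022 (2002), arXiv:gr-qc/0204093.
\bibitem{BO03} L. Barack and A. Ori, Phys. Rev. Lett. \textbf{90}, 111101 (2003).
\bibitem{WB} N. Warburton and L. Barack, Phys. Rev. D \textbf{81}, 084039 (2010); \textbf{83}, 124038 (2011).
\bibitem{W14} N. Warburton, Phys. Rev. D \textbf{91}, 024045 (2015), arXiv:1408.2885.
\bibitem{NOE} Z. Nasipak, T. Osburn and C. R. Evans, Phys. Rev. D \textbf{100}, 064008 (2019).
\bibitem{Heffernan} A. Heffernan, arXiv:2107.14750.
\bibitem{vdM} M. van de Meent, Phys. Rev. D \textbf{97}, 104033 (2018).
\bibitem{CDW} K. Cunningham, S. R. Dolan and B. Wardell, arXiv:2612.31488.
\bibitem{BOS} L. Barack, A. Ori and N. Sago, Phys. Rev. D \textbf{78}, 084021 (2008).
\bibitem{Vu} N. L. Vu \textit{et al.}, arXiv:2606.04998.
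\bibitem{KOW} C. Kavanagh, A. C. Ottewill and B. Wardell, Phys. Rev. D \textbf{93}, 124038 (2016), arXiv:1601.03394.
\bibitem{Munna} C. Munna, arXiv:2307.11158.
\bibitem{DW} S. Detweiler and B. F. Whiting, Phys. Rev. D \textbf{67}, 024025 (2003).
\bibitem{PPV} E. Poisson, A. Pound and I. Vega, Living Rev. Relativity \textbf{14}, 7 (2011).
\bibitem{Charbonnel} A.-M. Charbonnel, Asymptotic Anal. \textbf{1}, 227 (1988).
\bibitem{DS} M. Dimassi and J. Sj\"ostrand, \textit{Spectral Asymptotics in the Semi-Classical Limit} (Cambridge University Press, 1999), Chap.~8.
\bibitem{Gralla} S. E. Gralla, Phys. Rev. D \textbf{84}, 084050 (2011).
\bibitem{Fujita} R. Fujita \textit{et al.}, Class. Quantum Grav. \textbf{34}, 134001 (2017).
\bibitem{CdV} Y. Colin de Verdi\`ere, Math. Z. \textbf{171}, 51 (1980).
\bibitem{Zelditch} S. Zelditch, Commun. Partial Differ. Equ. \textbf{17}, 221 (1992).
\bibitem{Strichartz} R. S. Strichartz, Amer. J. Math. \textbf{94}, 711 (1972).
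\bibitem{Taylor} M. E. Taylor, \textit{Pseudodifferential Operators} (Princeton University Press, 1981), Chaps.~VIII and XII.
\bibitem{Hormander} L. H\"ormander, Acta Math. \textbf{121}, 193 (1968).
\bibitem{DMW} S. Detweiler, E. Messaritaki and B. F. Whiting, Phys. Rev. D \textbf{67}, 104016 (2003).
\bibitem{Yang} H. Yang \textit{et al.}, Phys. Rev. D \textbf{86}, 104006 (2012).
\bibitem{Dunham} J. L. Dunham, Phys. Rev. \textbf{41}, 713 (1932).
\end{thebibliography}

\end{document}
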